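# The Existential Theory of the Reals with Summation Operators of Unbounded Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bläser, Dörfler, Liśkiewicz and van der Zander [ISAAC 2024] extend the existential theory of the reals by exponential sums. They characterize the resulting class $\exists\mathbb R^\Sigma$ by nondeterministic real RAMs with a $\mathsf{VNP}$ oracle, place it in $\mathsf{PSPACE}$, and conjecture that this inclusion is strict.

We improve this in three ways. First, the degree bound built into $\mathsf{VNP}$ is unnecessary: the class does not change if the summands are arbitrary arithmetic circuits, of exponential degree and with real inputs. Second, $\exists\mathbb R^\Sigma$ lies in the fourth level of the counting hierarchy, so the conjectured strictness holds unless that hierarchy collapses. Third, alternating sums and circuits a bounded number of times gives exactly the counting hierarchy.

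## 1 Introduction

An instance of the existential theory of the reals, ETR, is a sentence $\exists x_1\dots\exists x_n\,\varphi$, where $\varphi$ is a Boolean combination of polynomial equations and inequalities. The task is to decide whether it holds in $\mathbb R$. The problems that reduce to ETR in polynomial time form the class $\exists\mathbb R$, which lies between $\mathsf{NP}$ and $\mathsf{PSPACE}$ [8].

Marginalization in probabilistic reasoning produces polynomials with exponentially many terms. To describe them, Bläser, Dörfler, Liśkiewicz and van der Zander [6] add the operator $\sum_{y=0}^1$ to ETR. They call the resulting problem $\Sigma$-ETR and its closure under reductions $\exists\mathbb R^\Sigma$. They prove

$$\mathsf{NP}^{\mathsf{PP}}\subseteq\exists\mathbb R^\Sigma=\mathsf{NP}_{\rm real}^{\mathsf{VNP}}\subseteq\mathsf{PSPACE}.\tag{1}$$

Here $\mathsf{NP}_{\rm real}$ is nondeterministic polynomial time on a real RAM [10], and the oracle evaluates a polynomial of Valiant's class $\mathsf{VNP}$ at real arguments.

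The terms of $\Sigma$-ETR are formulas, so they have polynomial degree. In plain ETR this is no restriction, because each gate of a circuit can be given its own variable. Under a summation operator that device fails. For example,

$$\sum_{y\in\{0,1\}^m}(x_1y_1+\dots+x_my_m)^{2^m}$$

would need new variables for each of its $2^m$ summands. We show that such sums can nevertheless be eliminated, and we lower the upper bound in (1). Write $\mathsf{VNP}_{\rm nb}$ for the uniform version of $\mathsf{VNP}$ without a degree bound, and $\mathsf C_k\mathsf P$ for the $k$th level of the counting hierarchy $\mathsf{CH}$.

**Theorem 1.** $\ \exists\mathbb R^\Sigma=\mathsf{NP}_{\rm real}^{\mathsf{VNP}_{\rm nb}}\subseteq\mathsf{BPP}^{\mathsf C_3\mathsf P}\subseteq\mathsf C_4\mathsf P$.

#### Related Work

Malod [14] studied Valiant's classes without degree bounds. He showed that in positive characteristic $\mathsf{VP}=\mathsf{VNP}$ is equivalent to its unbounded-degree analogue. Koiran and Perifel [13] obtained a counterpart in characteristic zero under the generalized Riemann hypothesis. These results transfer a collapse. Ours is an unconditional simulation, and we know of no earlier one.

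Our simulation uses a sampling formula with a Gaussian multiplier, of the kind that Schmeisser and Stenger [18] analyze by contour integration. Writing a circuit as a sum of polynomial phases is reminiscent of the path sums of quantum computing [9].

Counting-hierarchy bounds for real computation go back to Allender et al. [1]. Andrews, Garg and Schost [2] placed Hilbert's Nullstellensatz in $\mathsf{CH}$. Recently Meiburg [15] and OpenAI [17] proved $\exists\mathbb R\subseteq\mathsf{CH}$. The latter paper gives level 26 for ETR, and its method covers polynomials whose values modulo primes are computable in $\mathsf{CH}$. Membership of $\exists\mathbb R^\Sigma$ in *some* level can therefore be deduced from [17]. Our contribution to the upper bound is the level.

That part of the paper uses several known tools: critical-point deformation [3], Newton lifting of roots [11], rational approximation of the sign function [5, 7, 16], and approximate Chinese remaindering [1, 12].

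#### Contributions and Structure of the Paper

- Sums of arbitrary circuits reduce to $\Sigma$-ETR. This extends the machine characterization in (1) to oracles of unbounded degree (Section 3).
- Deciding a sentence costs two counting levels more than evaluating its terms modulo a prime. This gives the upper bound in Theorem 1 (Section 4).
- Bounded alternation of sums and circuits characterizes $\mathsf{CH}$ (Section 5).

The remaining technical proofs are in Appendix A.

## 2 Preliminaries

#### Size Conventions

An integer is *short* if its binary length is polynomial in the input length. All short parameters below are computable in polynomial time. For short $K$, repeated squaring defines $2^K$ and $2^{-K}$ by polynomially many equations.

We write $\|f\|$ for the sum of the absolute values of the coefficients of $f$. An integer polynomial in polynomially many variables is *tame* if $\deg f$ and $\log\|f\|$ have a short bound.

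#### Complexity Classes Based on the ETR

**Definition 2.** A *term of depth* $0$ is a circuit with gates $+,-,\times$ whose inputs are variables and the constants $0,1$. A term of depth $k+1$ may also have inputs $\sum_{y\in\{0,1\}^m}T(x,y)$, where $T$ has depth $k$. The problem $\Sigma^{[k]}$-ETR is ETR with terms of depth $k$. Its closure under polynomial-time many-one reductions is $\exists\mathbb R^{[k]}$.

For fixed $k$, terms are tame. Their partial derivatives are terms of the same depth and can be computed in polynomial time.

All sums in a $\Sigma$-ETR term can be moved to the front [6, Appendix A.4]. Indeed, take $\sum_Yp$ and $\sum_{Y'}p'$ with disjoint sets of summation variables. Their product is $\sum_{Y,Y'}pp'$, and their sum is

$$\sum_{Y,Y'}\Big(p\prod_{y\in Y'}(1-y)+p'\prod_{y\in Y}(1-y)\Big).$$

Hence $\exists\mathbb R^\Sigma\subseteq\exists\mathbb R^{[1]}$.

#### The Counting Hierarchy

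Let $\mathsf C_0\mathsf P=\mathsf P$, $\mathsf C_{k+1}\mathsf P=\mathsf{PP}^{\mathsf C_k\mathsf P}$ and $\mathsf F_k=\mathsf{FP}^{\mathsf C_k\mathsf P}$. Then $\mathsf{BPP}^{\mathsf C_k\mathsf P}\subseteq\mathsf C_{k+1}\mathsf P$. We use the following standard fact (cf. [1]).

**Fact 3.** Let $a(y)$ be an integer function in $\mathsf F_k$, with $y$ ranging over strings of polynomial length. Then $\sum_ya(y)$ is in $\mathsf F_{k+1}$. So is $\prod_ya(y)\bmod p$ for a short prime $p$.

*Proof.* The sum is a difference of two counts. For the product, one count detects a zero factor. If there is none, find a generator $g$ of $\mathbb F_p^*$ using an $\mathsf{NP}$ oracle. Count the triples $(y,e,i)$ with $0\le i<e<p-1$ and $g^e\equiv a(y)$, and raise $g$ to this count. ∎

In particular, terms of depth $k$ can be evaluated modulo short primes in $\mathsf F_k$.

#### Known Bounds on Real Solutions

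**Theorem 4** (Basu and Roy [4, Theorems 1 and 2]). Let $f\in\mathbb Z[x_1,\dots,x_n]$ have degree at most $d\ge2$ and coefficients of at most $\tau$ bits. A ball about the origin of radius $2^{\tau d^{O(n)}}$ meets every connected component of the real zero set of $f$ and contains every bounded component.

For tame $f$, this radius is at most $2^R$ with $R$ short.

**Lemma 5.** Fix $k$. From an instance of $\Sigma^{[k]}$-ETR one can compute in polynomial time a term $f\ge0$ of depth $k$ and short integers $R,G\ge0$ such that:

- if the instance is true, then $f$ has a zero in $[-2^R,2^R]^n$;
- if it is false, then $f\ge2^{-G}$ on $\mathbb R^n$.

*Proof.* Remove negations. Replace the atoms $p=0$, $p\ge0$ and $p>0$ by $p$, $p-u^2$ and $pu^2-1$, each with a fresh variable $u$. Replace conjunctions by sums of squares and disjunctions by products. The resulting term $g$ has a real zero exactly when the instance is true.

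Let $2^R$ be the radius from Theorem 4 for $g$. With one more fresh variable $u$, put
$$f=g^2+(\|x\|_2^2+u^2-4^R)^2.$$
This gives the first assertion.

If $g$ has no zero, then $f$ is positive and has compact sublevel sets. So the zero set of $(sf-1)^2+(s-1-r^2)^2$ is compact. Theorem 4 bounds $s$ on this set by $2^G$, where $G$ depends only on the size bounds for $f$. Thus $f\ge2^{-G}$ wherever $f\le1$. ∎

## 3 Summation Operators of Unbounded Degree

By Lemma 5, it suffices to approximate a sum of circuits to exponentially many bits. We do this by giving every gate a *summation* variable that ranges over a grid. Rounding a gate to the grid would preserve only polynomially many bits. Instead we spread its value over the whole grid, with complex weights that reproduce every polynomial almost exactly.

### 3.1 Replacing a Gate by a Sum

Let $M\ge2$ be a power of two. Let $J_M$ be the set of the $M$ half-integers $-\frac{M-1}2,\dots,\frac{M-1}2$. For $j,k\in J_M$ define

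$$\kappa_M(w;j,k)=\frac1M\exp\Big(Mw^2-\frac{j^2}M+2\pi ik\Big(w-\frac jM\Big)\Big).$$

The important feature is that the exponent is a polynomial of constant degree in $w,j,k$.

**Lemma 6.** For every $h\in\mathbb C[v]$ and every real $w$ with $|w|\le1/4$,

$$\Big|h(w)-\sum_{j,k\in J_M}h(j/M)\,\kappa_M(w;j,k)\Big|\le9\|h\|e^{-3M/16}.$$

Moreover, $\sum_{j,k}|\kappa_M(w;j,k)|\le Me^{M/16}$.

*Proof.* The second bound holds because each of the $M^2$ terms is at most $e^{M/16}/M$.

For the first bound, continuity lets us assume that $w$ is not a grid point $j/M$. Put
$$H(z)=h(z)e^{-Mz^2},\qquad D(u)=\frac1M\sum_{k\in J_M}e^{2\pi iku}=\frac{\sin\pi Mu}{M\sin\pi u}.$$
Consider the integral
$$I=\frac1{2\pi i}\oint H(z)\,\frac{\cos\pi Mw}{\cos\pi Mz}\,\frac{\pi\,dz}{\sin\pi(z-w)}$$
around the square $|\mathrm{Re}\,z|,|\mathrm{Im}\,z|\le1/2$. The poles inside are $w$, with residue $H(w)$, and the points $j/M$ for $j\in J_M$, with residues $-H(j/M)D(w-j/M)$. Hence the error to be bounded is $e^{Mw^2}|I|$.

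On the contour, $|h(z)|\le\|h\|$ and $|\sin\pi(z-w)|\ge1/\sqrt2$. On the vertical sides $z=\pm\frac12+iy$ we have
$$\Big|\frac{e^{-Mz^2}}{\cos\pi Mz}\Big|=\frac{e^{-M/4+My^2}}{\cosh\pi My}\le2e^{-M/4}.$$
On the horizontal sides this quotient is at most $e^{M/4}/\sinh(\pi M/2)\le3e^{-M/4}$. The contour has length $4$, so $|I|\le6\sqrt2\,\|h\|e^{-M/4}$. Finally, $e^{Mw^2}\le e^{M/16}$. ∎

We represent complex numbers by pairs of reals. Multiplying along a balanced tree shows that the real and imaginary parts of a product of polynomially many complex formulas have formulas of polynomial size.

**Definition 7.** A function $S$ on a given domain is *approximable* if, given a short $K$, one can construct in polynomial time an existential $\Sigma$-ETR formula $\Psi(x,v)$ with the following property. For each $x$ in the domain, some $v$ satisfies $\Psi(x,v)$, and every such $v$ has $|v-S(x)|\le2^{-K}$.

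**Lemma 8.** The constant $\pi$ is approximable. So is $\exp$ on $\{z\in\mathbb C:|z|\le2^r\}$, for polynomially bounded $r$.

*Proof idea.* The binary digits of $1/k$ are easy to compute, so one sum expresses the series of $\log(1+u)$. An existential variable then inverts the logarithm. See Appendix A.1.

**Lemma 9.** Let $C(x,y)$ be a circuit and let $R\ge0$ be short. Then $S(x)=\sum_{y\in\{0,1\}^m}C(x,y)$ is approximable on $[-2^R,2^R]^n$.

*Proof.* **Scaling the circuit.** Number the gates $1,\dots,s$ in topological order, with the output last. Assign to gate $g$ a short exponent $e_g$ and an expression $w_g$ in variables $v_1,\dots,v_{g-1}$:

| gate $g$ | $e_g$ | $w_g$ |
|---|---|---|
| input $a\in\{x_i,y_i,0,1\}$ | $R+2$ | $2^{-R-2}a$ |
| $g'\times g''$ | $e_{g'}+e_{g''}$ | $v_{g'}v_{g''}$ |
| $g'\pm g''$ | $\max(e_{g'},e_{g''})+2$ | $2^{e_{g'}-e_g}v_{g'}\pm2^{e_{g''}-e_g}v_{g''}$ |

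Fix $x$ and $y$. Then $\|w_g\|\le1$, and $|w_g|\le1/4$ whenever all $|v_i|\le1/2$.

Let $h_s=v_s$, and obtain $h_{g-1}$ from $h_g$ by substituting $w_g$ for $v_g$. Then $h_g$ is a polynomial in $v_1,\dots,v_g$ with $\|h_g\|\le1$, and $h_0=2^{-e_s}C(x,y)$.

**Replacing the gates.** Let $M\ge128$ be a power of two and put $M_g=2^gM$. For $0\le g\le s$ define

$$E_g=\sum_{j_1,k_1\in J_{M_1}}\cdots\sum_{j_g,k_g\in J_{M_g}}h_g(v_1,\dots,v_g)\prod_{l\le g}\kappa_{M_l}(w_l;j_l,k_l),\qquad v_l=j_l/M_l.$$

Thus $E_0=h_0$. Apply Lemma 6 to $h_g$ as a polynomial in $v_g$, at the point $w_g$. Since $M_l\le e^{M_l/16}$ and $\sum_{l<g}M_l\le M_g$, we obtain

$$|E_g-E_{g-1}|\le9e^{-3M_g/16}\prod_{l<g}M_le^{M_l/16}\le9e^{-M_g/16}.$$

Consequently

$$\Big|S(x)-2^{e_s}\sum_yE_s\Big|\le9s\,2^{m+e_s}e^{-M/8}.$$

A short $M$ makes this at most $2^{-K-1}$.

**Writing the result as a formula.** Each $j_g$ and $k_g$ is an affine function of $\log_2M_g$ bits. Let $b$ collect all these bits together with $y$. It has polynomial length.

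The sum of the exponents in $\prod_g\kappa_{M_g}$ is a polynomial of degree at most four in $b$. Using $b_i^2=b_i$, write it as $\sum_{|I|\le4}z_Ib^I$, where $b^I=\prod_{i\in I}b_i$. There are polynomially many coefficients $z_I$. Each has the form $p_I(x)+2\pi i\,q_I(x)$, where $p_I$ and $q_I$ are computed from $x$ and $1/2$ by circuits of polynomial size. Also $|p_I|,|q_I|=O(M_s)$, so $|z_I|\le2^{r-1}$ for a polynomially bounded $r$.

Since $b^I\in\{0,1\}$,

$$\sum_yE_s=\frac1{M_1\cdots M_s}\sum_bv_s(b)\prod_{|I|\le4}\big(1+b^I(a_I-1)\big),\qquad a_I=e^{z_I}.\tag{2}$$

The real part of the right-hand side is a $\Sigma$-ETR term of polynomial size in the real and imaginary parts of the $a_I$. The $a_I$ do not depend on $b$. We can therefore introduce existential variables for them, and for the gates of $p_I$ and $q_I$, outside the sum.

Approximate $\pi$ and the $a_I$ by Lemma 8. The right-hand side of (2) is multilinear in polynomially many $a_I$, and $|a_I|\le e^{2^r}$. Its Lipschitz constant near these values thus has a short logarithm. The same is true of $\exp$ on $|z|\le2^r$. So a short precision makes the additional error in (2) at most $2^{-K-1-e_s}$. Multiplying the real part by $2^{e_s}$ gives the required $v$. ∎

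### 3.2 Machine Characterization

**Theorem 10.** $\exists\mathbb R^{[1]}=\exists\mathbb R^\Sigma$.

*Proof.* It remains to reduce $\Sigma^{[1]}$-ETR to $\Sigma$-ETR. Take $f,R,G$ from Lemma 5. Write $f=F(x,S_1(x),\dots,S_t(x))$, where $F$ is a circuit and the $S_i$ are sums of circuits.

All these polynomials are tame. Hence there is a short $K$ such that, for $x\in[-2^R,2^R]^n$, changing each $S_i(x)$ by at most $2^{-K}$ changes $F$ by at most $2^{-G-2}$. Let $\Psi_i$ be the formula from Lemma 9 for $S_i$ and this $K$. The sentence

$$\exists x\in[-2^R,2^R]^n\ \exists v:\quad\bigwedge_i\Psi_i(x,v_i)\ \wedge\ F(x,v)\le2^{-G-1}$$

is true if $f$ has a zero in the box, and false if $f\ge2^{-G}$. Introducing variables for the gates of $F$ turns it into an instance of $\Sigma$-ETR. ∎

A $\mathsf{VNP}_{\rm nb}$ oracle evaluates, at real arguments, a family $U_n(x)=\sum_yC_n(x,y)$. Here $(C_n)$ is a polynomial-time uniform family of circuits with constants $0,1$ and arbitrary degree.

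**Corollary 11.** $\exists\mathbb R^\Sigma=\mathsf{NP}_{\rm real}^{\mathsf{VNP}_{\rm nb}}$.

*Proof.* The permanent is such a family by Ryser's formula, so one inclusion follows from (1).

For the other, recall that [6, Appendix A.4] encodes an oracle computation by an ETR formula together with polynomially many atoms. Each of these atoms equates a register with the oracle polynomial evaluated on a block of registers. Using the term $\sum_yC_n$ in them gives an instance of $\Sigma^{[1]}$-ETR. Now apply Theorem 10. ∎

## 4 An Upper Bound in the Counting Hierarchy

**Theorem 12.** For every fixed $k\ge1$, $\exists\mathbb R^{[k]}\subseteq\mathsf{BPP}^{\mathsf C_{k+2}\mathsf P}$.

Together with Theorem 10 and Corollary 11, this proves Theorem 1. We will express the number of real roots of a polynomial system by one sum of products over its complex roots. The product and the sum each cost one counting level.

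### 4.1 Recognizing Real Roots

A *monic system of depth* $k$ consists of polynomials $F_i=x_i^{d_i}-g_i(x)$ for $1\le i\le n$. The $d_i$ are short, and $g_i$ is a term of depth $k$ with total degree less than $d_i$. Such a system has $D=\prod_id_i$ complex roots $\xi_1,\dots,\xi_D$, listed with multiplicity (see Appendix A.2).

**Lemma 13.** $\Sigma^{[k]}$-ETR reduces in polynomial time to deciding whether a monic system of depth $k$ has a real root.

*Proof.* Take $f,R,G$ from Lemma 5, a short odd $d>\deg f$, and $E=R(d+1)+n+G+1$. Consider the system

$$x_i^d+2^E\partial_if(x)=0\quad(1\le i\le n),\qquad v^{d+1}+2^{G+1}f(x)-1=0.$$

A real root satisfies $f(x)\le2^{-G-1}$, so the instance is true.

Conversely, suppose the instance is true. Let $x$ minimize $f(x)+2^{-E}\sum_ix_i^{d+1}/(d+1)$ over $\mathbb R^n$. Then $x$ satisfies the first $n$ equations. Comparison with a zero of $f$ in the box gives $f(x)\le2^{-G-1}$, so a real $v$ exists. ∎

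Let $\Gamma\ge100D^2$ be a short power of two. Choose $c\in\mathbb Z[i]^n$ with independent real and imaginary parts, uniform in $\{1,\dots,\Gamma\}$. Write $c\cdot\delta=\sum_jc_j\delta_j$. Call $c$ *good* if

$$|\mathrm{Re}(c\cdot\delta)|\ge\|\delta\|_\infty/4$$

for every difference $\delta$ of two roots. Define

$$\mathrm{rank}_c(\xi)=\#\{\nu:\mathrm{Re}(c\cdot(\xi-\xi_\nu))>0\}.$$

**Lemma 14.** The vector $c$ is good with probability at least $0.99$. If it is good, then so is $\bar c$, and a root $\xi$ is real exactly when $\mathrm{rank}_c(\xi)=\mathrm{rank}_{\bar c}(\xi)$.

*Proof.* Fix $\delta\ne0$. In $\mathrm{Re}(c\cdot\delta)$, one of the $2n$ random integers has a coefficient of absolute value at least $\|\delta\|_\infty/\sqrt2$. Given the others, at most one of its values violates the inequality. A union bound over the differences proves the first claim.

Conjugation permutes the list of roots. Hence $\bar c$ is good and $\mathrm{rank}_{\bar c}(\xi)=\mathrm{rank}_c(\bar\xi)$. For good $c$, distinct roots have distinct ranks. So the two ranks agree exactly when $\xi=\bar\xi$. ∎

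The comparisons defining a rank can be made by a rational function. Below, $[\mathrm{Re}\,w>0]$ denotes the indicator of the condition.

**Lemma 15.** Given a polynomially bounded $b\ge1$ and short $\Lambda,N\ge2$, one can compute in polynomial time circuits for $A,B\in\mathbb Z[w]$ such that

$$B(w)\ne0\qquad\text{and}\qquad\big|A(w)/B(w)-[\mathrm{Re}\,w>0]\big|\le1/N$$

whenever $1\le|w|\le2^\Lambda$ and $|\mathrm{Re}\,w|\ge2^{-b}|w|$.

*Proof idea.* A scaled Newton step $w\mapsto w+1/w$ roughly halves the range of $\log|w|$ and does not move $w$ closer in angle to the imaginary axis. See Appendix A.2.

### 4.2 Counting Real Roots

**Definition 16.** An integer $X$ depending on the input is *$j$-summable* if there are short $H,p_0$ and a function $a\in\mathsf F_j$ such that $|X|\le2^H$ and

$$X\equiv\sum_ya(p,y)\pmod p\qquad\text{for all primes }p>p_0.$$

The function $a$ also receives the input. The length of $y$ is polynomial in the input length and $\log p$.

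**Lemma 17.** For $j\ge1$, the sign of a $j$-summable integer can be computed with bounded error in randomized polynomial time with a $\mathsf C_{j+1}\mathsf P$ oracle.

**Lemma 18.** Consider a monic system of depth $k\ge1$, and let $P(x,x')$ and $Q(x,x')$ be circuits that may contain two further variables $z,\iota$. Then

$$W_{P,Q}=\sum_{\mu=1}^D\Big(\prod_{\nu=1}^DP(\xi_\mu,\xi_\nu)\Big)\prod_{\mu'\ne\mu}\prod_{\nu=1}^DQ(\xi_{\mu'},\xi_\nu)$$

lies in $\mathbb Z[z,\iota]$. For every polynomial-time function $\gamma$ with values in $\{-1,0,1\}$, the integer $\sum_{r,s}\gamma(r,s)\,[z^r\iota^s]W_{P,Q}$ is $(k+1)$-summable.

*Proof idea.* For Lemma 17, the sum in Definition 16 merges with the sum in the Chinese remainder formula. For Lemma 18, we deform the system to one with known roots and lift these roots to power series. All coefficient extractions then merge with the sum over $\mu$. Both proofs are in Appendix A.2.

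*Proof of Theorem 12.* Apply Lemma 13 and draw $c$. We may assume that $c$ is good.

Consider the triples $(\xi,\eta,s)$ in which $\xi,\eta$ are roots and $s\|\xi-\eta\|_2^2=1$. In real and imaginary parts they form the finite zero set of a tame sum of squares. Theorem 4 therefore gives a short $L$ such that $2^{-L}\le\|\xi-\eta\|_\infty\le2^L$ for distinct roots.

Put
$$w=2^{L+3}\,c\cdot(x-x')-1,$$
and define $\tilde w$ in the same way using $\bar c$. At a pair of equal roots, $w=-1$. At a pair of distinct roots, $|\mathrm{Re}(w+1)|\ge2$ and $|w+1|\le8n\Gamma\,|\mathrm{Re}(w+1)|$. In both cases
$$1\le|w|\le2^\Lambda,\qquad|\mathrm{Re}\,w|\ge\frac{|w|}{32n\Gamma}$$
for a short $\Lambda$. Moreover, $\mathrm{Re}\,w>0$ exactly for the pairs counted by $\mathrm{rank}_c$. The same statements hold for $\tilde w$ and $\bar c$.

Take $A,B$ from Lemma 15 for these bounds and $N=32D^2$. Define

$$P=\big(B(w)+(z-1)A(w)\big)\big(zB(\tilde w)+(1-z)A(\tilde w)\big),\qquad Q=B(w)B(\tilde w).$$

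If $A/B$ were exactly the indicator, then $\prod_\nu(P/Q)(\xi,\xi_\nu)$ would equal
$$z^{D+\mathrm{rank}_c(\xi)-\mathrm{rank}_{\bar c}(\xi)}.$$
Each of its $2D$ linear factors differs from the ideal monomial by at most $2/N$ in norm. The product therefore differs from the ideal one by at most $(1+2/N)^{2D}-1\le8D/N$.

Put $U=\prod_{\mu,\nu}Q(\xi_\mu,\xi_\nu)\ne0$ and $V=[z^D]W_{P,Q}$. By Lemma 14,
$$\frac VU=[z^D]\sum_\mu\prod_\nu\frac PQ(\xi_\mu,\xi_\nu)$$
is within $8D^2/N=1/4$ of the number of real roots, counted with multiplicity. The number $U$ is real, because $Q$ has real coefficients and conjugation permutes the roots. Hence a real root exists exactly when $DU$ and $2D\,\mathrm{Re}\,V-DU$ have the same sign.

To apply Lemma 18, write the imaginary unit in $c$ and $\bar c$ as the variable $\iota$. The weights $\gamma(r,s)=[r=D]\,\mathrm{Re}(i^s)$ show that $\mathrm{Re}\,V$ is $(k+1)$-summable. Since $W_{Q,Q}=DU$ at $\iota=i$, the weights $[r=0]\,\mathrm{Re}(i^s)$ show the same for $DU$. Their integer combination above is then $(k+1)$-summable too. Lemma 17 computes both signs with a $\mathsf C_{k+2}\mathsf P$ oracle. ∎

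## 5 Nested Summation and the Counting Hierarchy

**Theorem 19.** For every $k\ge1$,
$$\mathsf{NP}^{\mathsf C_k\mathsf P}\subseteq\exists\mathbb R^{[k]}\subseteq\mathsf{BPP}^{\mathsf C_{k+2}\mathsf P}.$$
Consequently $\bigcup_k\exists\mathbb R^{[k]}=\mathsf{CH}$.

*Proof.* The upper bound is Theorem 12. By Torán [19], a language in $\mathsf{NP}^{\mathsf C_k\mathsf P}$ is defined by one Boolean existential block, followed by $k$ majority quantifiers and a polynomial-time predicate.

We prove the following by induction on $j$. For a predicate with $j$ majority quantifiers and any polynomially bounded $a$, one can construct a term $T$ of depth $j$ and a short $e$ such that $2^{-e}T$ is within $2^{-a}$ of the truth value on Boolean inputs. For $j=0$, arithmetize a Boolean circuit.

For a majority over $y\in\{0,1\}^m$, use the induction hypothesis with $a=m+3$. Then $S=2^{-e}\sum_yT$ is within $1/8$ of the number of accepted $y$. The number
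$$s=2^{-m-1}\big(S-2^{m-1}-\tfrac12\big)$$
satisfies $2^{-m-3}\le|s|\le1$, and it is positive exactly when a strict majority accepts.

The odd map $s\mapsto(3s-s^3)/2$ preserves $[0,1]$. On $[0,\frac12]$ it multiplies $s$ by at least $11/8$. On $[\frac12,1]$ it multiplies $1-s$ by at most $5/8$. After $O(m+a)$ iterations, $(1+s)/2$ has any desired accuracy $2^{-a}$. All denominators are powers of two with short exponents, and we clear them.

Finally, quantify the outer Boolean variables over the roots of $y^2=y$, take $a=2$, and require $2T>2^e$. ∎

**Corollary 20.** Unless $\mathsf{CH}=\mathsf C_4\mathsf P$, we have $\exists\mathbb R^\Sigma\subsetneq\exists\mathbb R^{[5]}\subseteq\mathsf{PSPACE}$.

*Proof.* Equality of the first two classes would give $\mathsf C_5\mathsf P\subseteq\mathsf C_4\mathsf P$. The last inclusion follows from $\mathsf{CH}\subseteq\mathsf{PSPACE}$. ∎

Probabilistic satisfiability with marginalization and small models is $\exists\mathbb R^\Sigma$-complete [6, Section 8.2]. It therefore lies in $\mathsf{BPP}^{\mathsf C_3\mathsf P}$, and it is not $\mathsf{PSPACE}$-hard unless $\mathsf{CH}$ collapses.

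## 6 Discussion

The power of the summation operator does not depend on the degree of its summands. Unless $\mathsf{CH}$ collapses, it does depend on how often sums and high-degree circuits alternate.

The strongest upper bound one could hope for is $\exists\mathbb R^\Sigma=\mathsf{NP}^{\mathsf{PP}}$. We do not prove it, and a gap of two counting levels remains. We also leave open the question from [6] whether real sentences with a constant number of quantifier alternations can be decided in $\exists\mathbb R^\Sigma$.

Lemma 9 gives approximations, with size polynomial in the logarithm of the number of correct bits. This suffices for deciding sentences. It does not yield an exact polynomial identity, so it does not remove the hypothesis from the characteristic-zero result of [13].

## A Technical Details and Proofs

### A.1 Proofs of Section 3

*Proof of Lemma 8.* Let $N$ be a short power of two. For $k\ge1$ write $1/k=\sum_{j\ge0}\beta(k,j)2^{-j}$, where $\beta(k,j)=\lfloor2^j/k\rfloor\bmod2$. This bit is computable in polynomial time from $2^j\bmod2k$. For $|u|\le1/2$, the polynomial

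$$\ell(u)=\sum_{1\le k<N}\ \sum_{0\le j<N}(-1)^{k+1}\beta(k,j)\,2^{-j}u^k$$

satisfies $|\ell(u)-\log(1+u)|\le2^{2-N}$.

We express $\ell$ in $\Sigma$-ETR as in Valiant's criterion [20]. Introduce existential variables for $u^{2^l}$ and $2^{-2^l}$. If $k_l$ are the bits of $k$, then
$$u^k=\prod_l\big(1+k_l(u^{2^l}-1)\big),\qquad(-1)^{k+1}=2k_0-1,$$
and $2^{-j}$ is treated in the same way. The predicate "$k\ge1$ and $\beta(k,j)=1$" has a CNF with auxiliary bits that has exactly one satisfying extension when the predicate holds, and none otherwise. Arithmetize this CNF and also sum over its auxiliary bits.

The identity $\pi=4\,\mathrm{Im}\big(\log(1+i/2)+\log(1+i/3)\big)$ now shows that $\pi$ is approximable.

For the exponential, require
$$|u|\le\tfrac12,\qquad|\ell(u)-2^{-r-2}z|\le2^{2-N},\qquad v=(1+u)^{2^{r+2}},$$
where the last equation uses $r+2$ squarings. The choice $u=\exp(2^{-r-2}z)-1$ satisfies the first two conditions. Every solution has $v=e^{z+\eta}$ with $|\eta|\le2^{r+5-N}$. For $N\ge K+2^{r+1}+r+6$, this gives $|v-e^z|\le2|\eta|e^{2^r}\le2^{-K}$. ∎

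### A.2 Proofs of Section 4

*Proof of Lemma 15.* Define
$$\mathcal W(a)=\{w:\ 2^{-a}\le|w|\le2^a,\ \mathrm{Re}\,w\ge2^{-b}|w|\}.$$
For $w=\rho e^{i\theta}$ we have $\mathrm{Re}(w+1/w)=(\rho+1/\rho)\cos\theta$ and $|w+1/w|\le\rho+1/\rho$. So for $w\in\mathcal W(a)$, the number $w+1/w$ satisfies the same angle condition, and its modulus lies in $[2^{1-b},2^{a+1}]$.

Put $a_j=2b+2^j$. It follows that for $j\ge1$ the map
$$w\mapsto2^{-a_j/2-1}(w+1/w)$$
sends $\mathcal W(a_j)$ into $\mathcal W(a_{j-1})$. Start with $2^j\ge\Lambda$. After polynomially many steps we reach $w_*\in\mathcal W(2b+1)$. The number $q=(1-w_*)/(1+w_*)$ satisfies
$$|q|^2=1-\frac{4\,\mathrm{Re}\,w_*}{|1+w_*|^2}\le1-2^{-7b-3}.$$
For $T=2^{7b+5}N$ we therefore have $|q|^T\le1/(2N)$.

Carry out the iteration on numerator–denominator pairs, starting with $(w,1)$ and using
$$(\alpha,\beta)\mapsto(\alpha^2+\beta^2,\ 2^{a_j/2+1}\alpha\beta).$$
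For the final pair, put $A=(\beta+\alpha)^T$ and $B=(\beta+\alpha)^T+(\beta-\alpha)^T$. If $\mathrm{Re}\,w>0$, then $B\ne0$ and $A/B=1/(1+q^T)$ is within $1/N$ of $1$.

Every step is an odd function of $w$. So if $\mathrm{Re}\,w<0$, the two summands of $B$ exchange their roles. Then $B\ne0$ and $|A/B|\le1/N$. ∎

*Proof of Lemma 17.* By Chebyshev's estimates, choose a short $N\ge2$ such that $(p_0,N]$ contains at least $H+4$ primes. Let $\Pi$ be their product, so $2^{H+4}\le\Pi\le2^{N^2}$. For $0\le e\le N^2$ put $x_e=2^eX/\Pi$.

**Computing $x_e$ modulo a prime.** Let $q>N$ be a short prime. Chinese remaindering gives

$$\frac{x_e}q\equiv\sum_{p\mid q\Pi}\ \sum_y\frac{\big(2^e\,a(p,y)\,(q\Pi/p)^{-1}\big)\bmod p}{p}\pmod1,$$

where the inverses are taken modulo $p$. By Fact 3, $(q\Pi/p)\bmod p$ is computable in $\mathsf F_1$. Each summand is thus computable in $\mathsf F_j$.

Round the summands to sufficiently many bits, polynomially many in all, and add them. This computes in $\mathsf F_{j+1}$ a number $r_e\in[-q/2,q/2)$ with
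$$|x_e-qu_e-r_e|\le0.01$$
for some integer $u_e$.

**Choosing $q$.** The nonzero integers among $m_e=\lfloor x_e+1/2\rfloor$ have at most $N^2(N^2+1)$ prime divisors in total. A random prime $q>N$ from a sufficiently large short range divides none of them with probability at least $0.99$. Assume that this is the case.

**Finding the sign.** Call $e$ *low* if $|r_e|\le1/8$. If $e$ is low, then $m_e=qu_e$. Hence $u_e=0$ and $|x_e|\le0.135$. If $e$ is not low, then $|x_e|\ge0.115$.

The index $0$ is low, because $|x_0|\le1/16$. If $N^2$ is low, then $|X|<1$, so $X=0$. Otherwise binary search finds a low $e$ such that $e+1$ is not low. Then $|x_{e+1}|\le0.27$, which forces $u_{e+1}=0$. Since $|r_{e+1}|>1/8$, the sign of $r_{e+1}$ is the sign of $X$. ∎

*Proof of Lemma 18.* **A deformation.** Put
$$u_i=\prod_{j=1}^{d_i}(x_i-j),\qquad F_i^t=(1-t)u_i+tF_i.$$
Each $F_i^t$ is $x_i^{d_i}$ plus terms of lower total degree in $x$. The leading monomials are monic and pairwise coprime, so the $F_i^t$ form a Gröbner basis. The algebra $\mathbb Z[t][x]/(F^t)$ is therefore free over $\mathbb Z[t]$, with basis the $D$ monomials $x^\alpha$ with $\alpha_i<d_i$.

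Let $\mathbf M=(M_1,\dots,M_n)$ be the commuting matrices of multiplication by the variables. After any specialization to an algebraically closed field, they can be triangularized simultaneously. Their diagonals then list the $D$ roots with multiplicity (Stickelberger's theorem, see [3, Chapter 4]). Define

$$N_P(x)=\det P(x,\mathbf M),\qquad N_Q(x)=\det Q(x,\mathbf M),$$
$$W(t)=[\lambda^1]\det\big(N_Q(\mathbf M)+\lambda N_P(\mathbf M)\big).$$

Then $W(t)\in\mathbb Z[t,z,\iota]$. Under every such specialization it equals the expression in the lemma, formed from the roots of $F^t$. In particular, $W(1)=W_{P,Q}$.

The polynomial $W(t)$ is tame. Reducing $x_ix^\alpha$ to the basis takes at most $\sum_ld_l$ rounds. Each round lowers the degree in $x$, raises the degree in $t$ by at most one, and multiplies the norm by at most $\max_l\|F_l^t\|$. So the entries of the $M_i$ are tame. Substituting such matrices into tame polynomials and taking determinants of the short order $D$ preserves tameness. This gives the size bound in Definition 16 and a short bound $K\ge\deg_tW(t)$.

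**The roots modulo $p$.** Let $p>\max_id_i$ be a prime. At $t=0$ the roots are the $D$ points $\omega\in\prod_i\{1,\dots,d_i\}$. The Jacobian matrix $\mathcal J$ of $F^t$ is invertible modulo $(p,t)$ at each of them. By Hensel's lemma, they lift to $D$ distinct roots $\xi_\omega\in\mathbb F_p[[t]]^n$. These are therefore all the roots.

Start with $X_0=\omega$ and $Y_0=(\mathcal J(\omega)|_{t=0})^{-1}$, and iterate
$$X_{l+1}=X_l-Y_lF^t(X_l),\qquad Y_{l+1}=Y_l\big(2I-\mathcal J(X_{l+1})Y_l\big).$$
Taylor expansion and the identity $I-\mathcal J(X_{l+1})Y_{l+1}=(I-\mathcal J(X_{l+1})Y_l)^2$ show by induction that
$$F^t(X_l)\equiv0,\qquad\mathcal J(X_l)Y_l\equiv I\pmod{t^{2^l}}.$$
After $\lceil\log_2(K+1)\rceil$ steps we obtain $X^\omega\in\mathbb F_p[t]^n$ with $X^\omega\equiv\xi_\omega\pmod{t^{K+1}}$. Each step multiplies the degree bound by $O(\max_id_i^2)$. So $\deg X^\omega$ has a short bound independent of $p$.

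For $\tau\in\mathbb F_p$, the value $X^\omega(\tau)$ is computed in $\mathsf F_k$ by running the recurrence with $t=\tau$. Indeed, the $F_i$ and their derivatives have depth $k$, while $u_i$ and $u_i'$ can be evaluated in $\mathsf F_1$ by Fact 3. For $u_i'$, use $u_i(x)\sum_j(x-j)^{-1}$ if no factor of $u_i(x)$ vanishes, and the product of the other factors if one does.

**One sum of products.** Let $R_{\omega,\omega'}=P$ if $\omega'=\omega$, and $R_{\omega,\omega'}=Q$ otherwise. Define
$$\widetilde W=\sum_\omega\ \prod_{\omega',\omega''}R_{\omega,\omega'}(X^{\omega'},X^{\omega''})\ \in\mathbb F_p[t,z,\iota].$$
Then $\widetilde W\equiv W(t)\pmod{p,\,t^{K+1}}$. Choose a short $\Delta$, independent of $p$, that bounds $K$, the $d_i$, and the degrees of $\widetilde W$ and $W(t)$.

For $p>\Delta+1$, orthogonality of the characters of $\mathbb F_p^*$ gives

$$\sum_{r,s}\gamma(r,s)[z^r\iota^s]W(1)\equiv-\sum_{e\le K}\ \sum_{r,s\le\Delta}\ \sum_{\tau,\zeta,\theta\in\mathbb F_p^*}\gamma(r,s)\,\tau^{-e}\zeta^{-r}\theta^{-s}\,\widetilde W(\tau,\zeta,\theta)\pmod p.$$

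Insert the definition of $\widetilde W$. The right-hand side becomes a single sum over the tuples $(e,r,s,\tau,\zeta,\theta,\omega)$, which have polynomial length. Each summand is a product of values computable in $\mathsf F_k$, so it is computable in $\mathsf F_{k+1}$ by Fact 3. ∎
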